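\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Ent{\mathsf H}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\Gr{{\mathbf G}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\textbf{ON THE DISCREPANCY OF RANDOM CAYLEY SUM GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Abstract.
\end{center}

{\it\small
We show that, with high probability, the random Cayley sum graph of an arbitrary group of order $N$ has edge density $1/2+o(1)$ between any two sets of sizes at least $w\log N$ and $w\log N\log\log N$, provided that $w\to\infty$. Both sizes are best possible, and so is our error term. For an abelian group of rank $r$ we prove that the thresholds for the two sizes are exactly $\log N$ and $\log N+r\log\log N$.
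}

\bigskip
\section{Introduction}
\label{sec:intro}
\bigskip

Let $\Gr$ be a group of order $N\ge2$. A set $A\subset\Gr$ defines the {\it Cayley sum graph} on $\Gr$, whose edges are the pairs $(x,y)$ with $xy\in A$. Throughout the paper $A$ is uniformly distributed among all subsets of $\Gr$, and sets are identified with their indicator functions. For integers $1\le m\le n\le N$ put
$$
\sigma_A(X,Y)=\frac1{|X||Y|}\sum_{x\in X}\sum_{y\in Y}A(xy)-\frac12\,,\qquad
D(m,n)=\max_{|X|\ge m,\ |Y|\ge n}|\sigma_A(X,Y)|\,.
$$
We ask how large $m$ and $n$ have to be for the discrepancy $D(m,n)$ to be small.

Mrazovi\'c \cite{M} proved that $D(n,n)\le\eps$ with high probability when $n\ge C\eps^{-6}\log^2N$. He also showed that in $\F_2^d$ no constant multiple of $\log N\log\log N$ gives discrepancy $o(1)$, and he suggested \cite[Section 6]{M} that $w\log N\log\log N$ with $w\to\infty$ might suffice in every group. For abelian groups, Konyagin and Shkredov \cite{KS} came within a power of $\log\log N$ of this.

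\begin{theorem}[\cite{KS}]
Suppose that $\Gr$ is abelian and $w=w(N)\to\infty$. With probability $1-o(1)$ we have $\sigma_A(X,Y)=o(1)$ uniformly over
$$
|X|\ge w\log N(\log\log N)^2,\qquad |Y|\ge w\log N(\log\log N)^{10}.
$$
\label{t:KS}
\end{theorem}

As far as we know, Theorem \ref{t:KS} has not been improved. Sharp results are available for the weaker property that the density is neither $0$ nor $1$. The clique number was studied by Green \cite{G} and by Green and Morris \cite{GM}, and Conlon, Fox, Pham and Yepremyan \cite{CFPY} bounded it by $O(\log N\log\log N)$ for random Cayley graphs of all groups. Dahia, Marciano and Souza \cite{DMS} proved that a random subset of $\{1,\dots,N\}$ contains no sumset $X+Y$ with $|X|,|Y|\ge(3+o(1))\log_2N$. For sparse random sets, which we do not consider, see Alon and Pham \cite{AP}. In computer science, sets $A$ of small discrepancy are known as sumset extractors, see \cite{CL,AGMR}.

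We confirm Mrazovi\'c's suggestion. In fact the double logarithm is needed for only one of the two sets.

\begin{theorem}
Suppose that $\Gr$ is any group of order $N$ and $w=w(N)\to\infty$. With probability $1-o(1)$ we have $\sigma_A(X,Y)=o(1)$ uniformly over
$$
|X|\ge w\log N,\qquad |Y|\ge w\log N\log\log N.
$$
\label{t:main}
\end{theorem}

This is a special case of an estimate that is valid for all sizes.

\begin{theorem}
For any group $\Gr$ of order $N$ and $1\le m\le n\le N$,
\begin{equation}\label{f:main}
\E D(m,n)\ll \Phi(m,n):=\sqrt{\frac{\log N}{m}}+\sqrt{\frac{\log(2n)\log(2N/m)}{n}}\,.
\end{equation}
With probability $1-O(1/N)$ the bound $D(m,n)\ll\Phi(m,n)$ holds for all $m\le n$ simultaneously.

Conversely, for $\Gr=\F_2^d$ we have $\E D(m,n)\gg\min\{1,\Phi(m,n)\}$ if $m=n\le N/2$. The same holds if $m\le n\le N^{1-c}$, with a constant depending on $c>0$.
\label{t:quant}
\end{theorem}

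In particular, the error is at most $\eps\in(0,1/2]$ as soon as
$$
|X|\ge C\eps^{-2}\log N,\qquad |Y|\ge C\eps^{-2}\log N\log(\eps^{-1}\log N).
$$

Individual groups can behave better than $\F_2^d$. In the setting of Theorem \ref{t:KS} we find the answer for each group. The {\it rank} of an abelian group is its least number of generators.

\begin{theorem}
Let $\Gr$ run through a sequence of abelian groups of order $N\to\infty$ and rank $r=r(\Gr)$, and let $m\le n\le\sqrt N$. Then $D(m,n)\to0$ in probability if and only if
$$
\frac m{\log N}\to\infty\qquad\mbox{and}\qquad\frac n{\log N+r\log\log N}\to\infty\,.
$$
\label{t:rank}
\end{theorem}

For example, cyclic groups have the same threshold $\log N$ as the Erd\H os--R\'enyi graph. We do not obtain the optimal rate of convergence in Theorem \ref{t:rank}.

Here is an outline of the argument. We regard the worst pair $X,Y$ as a function of $A$ and reveal $A$ in about $\log n$ steps. Step $j$ determines the operator of convolution with $X/|X|$ to within about $2^{-j}$. The main point is that the entropies of all the steps satisfy one joint bound, so that nothing is lost in the summation over scales. These steps are constructed in section \ref{sec:partitions}. The case $m=n$ then follows quickly, and we treat it first, in section \ref{sec:model}. Unequal sizes need a stopping time argument, given in section \ref{sec:main}. Sections \ref{sec:popular} and \ref{sec:abelian} concern Theorem \ref{t:rank}, and all lower bounds are proved in the Appendix.

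\bigskip
\section{Definitions and preliminary results}
\label{sec:definitions}
\bigskip

Logarithms are natural and $L=\log N$. The constants $C,c>0$ and those implied by $\ll$ and $O(\cdot)$ are absolute unless a dependence is indicated. Shannon entropy is denoted by $\Ent$. The inner product and the norms $\|\cdot\|_p$ on $\R^\Gr$ refer to the counting measure, and $(a*b)(z)=\sum_{xy=z}a(x)b(y)$. Let $\mu_X=X/|X|$ and $\delta_x=\mu_{\{x\}}$. The function $f=2A-1$ is uniformly distributed on $\Omega=\{-1,1\}^\Gr$, and
$$
2\sigma_A(X,Y)=\la f,\mu_X*\mu_Y\ra\,.
$$
By averaging over subsets, $D(m,n)$ is attained with $|X|=m$ and $|Y|=n$.

We use two theorems of Talagrand. The first is the convex distance inequality \cite{T1}, and the second is the Sudakov minoration for Bernoulli processes \cite{T2}.

\begin{theorem}
If $\mathcal K\subset\R^\Gr$ is closed and convex and $t\ge 0$, then
$$
\P(f\in\mathcal K)\,\P({\rm dist}_2(f,\mathcal K)\ge t)\le e^{-t^2/16}.
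$$
Consequently, $\P(|F(f)-\E F(f)|\ge t)\le Ce^{-ct^2}$ for every convex $1$--Lipschitz function $F$.
\label{t:Tal}
\end{theorem}

\begin{theorem}
Let $u_1,\dots,u_M\in\R^\Gr$ satisfy $\|u_i\|_\infty\le b$ and $\|u_i-u_j\|_2\ge a$ for $i\ne j$. Then
$\E\max_i\la f,u_i\ra\gg\min\{a\sqrt{\log M},\,a^2/b\}$.
\label{t:Sud}
\end{theorem}

Since $\|\mu_X*\mu_Y\|_2\le|Y|^{-1/2}$, Theorem \ref{t:Tal} gives
\begin{equation}\label{f:conc}
\P\big(|D(m,n)-\E D(m,n)|\ge t\big)\le Ce^{-cnt^2}.
\end{equation}

The next statement combines the Balog--Szemer\'edi--Gowers theorem (see \cite{TV}) with the Green--Ruzsa theorem \cite{GR}. It is needed only for Theorem \ref{t:rank}.

\begin{theorem}
Let $E$ be a finite non--empty subset of an abelian group, and suppose that $a+b\in E$ for at least $\beta|E|^2$ pairs $(a,b)\in E^2$. Then some $E'\subset E$ with $|E'|\gg_\beta|E|$ lies in a group generated by $O_\beta(1)$ elements together with a subgroup of order $O_\beta(|E|)$.
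\label{t:GR}
\end{theorem}

For $a\in\R^\Gr$ let $\mathsf T_a$ be the operator $b\mapsto a*b$, and let
$$
\|a\|_{(q)}=\big(N^{-1}{\rm tr}\,(\mathsf T_a^*\mathsf T_a)^{q/2}\big)^{1/q}
$$
be its normalized Schatten norm. In an abelian group this is the $L^q$ norm of the Fourier transform. For $q\ge 2$ we have $\|a\|_2=\|a\|_{(2)}\le\|a\|_{(q)}\le\|\mathsf T_a\|\le\|a\|_1$.

\begin{lemma}
Let $q\ge4$ be even. If $\|b\|_1\le2$, then
\begin{equation}\label{f:Holder}
\|a*b\|_2\ll\|a\|_{(q)}\big(\|b\|_2+2^{-4q}\big).
\end{equation}
If $x_1,\dots,x_s$ are independent and uniform in a set $X$, then
\begin{equation}\label{f:sample}
\E\Big\|\mu_X-\frac1s\sum_{i=1}^s\delta_{x_i}\Big\|_{(q)}\le2\sqrt{q/s}\,.
\end{equation}
\label{l:norm}
\end{lemma}

{\bf Proof.}
Let $1/q+1/q'=1/2$. As $\mathsf T_{a*b}=\mathsf T_a\mathsf T_b$, H\"older's inequality for Schatten norms gives
$$
\|a*b\|_2\le\|a\|_{(q)}\|b\|_{(q')}\le\|a\|_{(q)}\|b\|_1^{2/q}\|b\|_2^{1-2/q}.
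$$
This implies (\ref{f:Holder}), because $t^{1-2/q}\le2^8t$ for $t\ge2^{-4q}$.

By symmetrization, the left side of (\ref{f:sample}) is at most $2s^{-1}\E\|\sum\eps_i\delta_{x_i}\|_{(q)}$, where the $\eps_i$ are independent signs. Expand the $q$th power of this norm. A product of signs has non--negative mean, and a product of permutation matrices has normalized trace at most $1$. Hence $\E\|\sum\eps_i\delta_{x_i}\|_{(q)}^q\le\E(\sum\eps_i)^q\le(qs)^{q/2}$.
$\hfill\Box$

\bigskip
\section{On partitions of small entropy}
\label{sec:partitions}
\bigskip

Approximation by a random sample, as in (\ref{f:sample}), is Maurey's empirical method. It is applied to convolutions in \cite{CS,KMR,M}. Used directly, it costs entropy $4^j\log N$ at scale $2^{-j}$. The following lemma shows that one factor $\log N$ pays for all scales together. The greedy step in its proof comes from the theory of majorizing measures, see \cite{T2}.

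\begin{lemma}
Let $q\ge4$ be even, let $V\subset\Gr$, and let $X=X(f)$ be an $m$--element subset of $V$ depending on $f\in\Omega$. There are partitions $\cP_1,\cP_2,\dots$ of $\Omega$ such that the values of $\mu_X$ on any cell of $\cP_j$ have diameter $O(2^{-j}\sqrt q)$ in the norm $\|\cdot\|_{(q)}$, and
$$
\sum_{j\ge1}4^{-j}\Ent(\cP_j)\ll\log(2|V|/m)\,.
$$
\label{l:net}
\end{lemma}

{\bf Proof.}
Write $\mu=\mu_X$. Given $X$, let $x_1,x_2,\dots$ be independent and uniform in $X$, and put $h_s=\Ent(x_1,\dots,x_s)$. Then $\log m\le h_s/s\le\log|V|$. The mutual information of $(x_1,\dots,x_s)$ and $(x_{s+1},\dots,x_{2s})$ equals $I_s=2h_s-h_{2s}\ge0$, so
\begin{equation}\label{f:tele}
\sum_{s=1,2,4,\dots}\frac{I_s}{2s}=\sum_{s=1,2,4,\dots}\Big(\frac{h_s}s-\frac{h_{2s}}{2s}\Big)\le\log\frac{|V|}m\,.
\end{equation}

Fix $s=4^j$ and $\eta=8\sqrt{q/s}$. Let $\alpha$ and $\beta$ be the empirical measures of these two samples, let $\pi$ be their common law, and let $B(a,t)$ denote a closed ball for $\|\cdot\|_{(q)}$. For $a,b$ in the support of $\pi$ put $\psi(a,b)=1/\pi(B(a,2\eta))$ if $b\in B(a,2\eta)$, and $\psi(a,b)=1$ otherwise. Then $\psi\ge1$, and the mean of $\psi$ under $\pi\otimes\pi$ is at most $2$. The mutual information of $\alpha$ and $\beta$ is at most $I_s$, so the variational formula for relative entropy yields
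$$
\E\log\psi(\alpha,\beta)\le I_s+\log2\,.
$$
By (\ref{f:sample}), given $X$, both $\alpha$ and $\beta$ lie in $B(\mu,\eta)$ with probability at least $1/2$. In that case $\psi(\alpha,\beta)\ge1/\omega(\mu)$, where $\omega(\mu)=\pi(B(\mu,3\eta))$. Therefore
$$
\E\log(1/\omega(\mu))\le2I_s+2\log2\,.
$$

Among the values of $\mu$ that are not yet covered, choose one with the largest $\omega$ as a centre, and form a cell from the uncovered values within distance $6\eta$ of it. Repeating this, we obtain a partition $\cP_j$. The balls of radius $3\eta$ about the centres are disjoint, so the sum of $\omega$ over the centres is at most $1$. If $\mu^*$ is the centre of the cell of $\mu$, then Gibbs' inequality gives
$$
\Ent(\cP_j)\le\E\log(1/\omega(\mu^*))\le\E\log(1/\omega(\mu))\le2I_s+2\log2\,.
$$
It remains to use (\ref{f:tele}).
$\hfill\Box$

\bigskip

For a non--empty $E\subset\Omega$ put $f_E=\E(f\,|\,E)$. Jensen's inequality gives $\P(E)e^{\la f_E,u\ra}\le\E e^{\la f,u\ra}\le e^{\|u\|_2^2/2}$. Taking $u=f_E$, we get
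\begin{equation}\label{f:level1}
\|f_E\|_2^2\le2\log(1/\P(E))\,.
\end{equation}
Next we show that a partition can be refined cheaply so that $f$ is subgaussian on every cell. Decompositions of a measure into concentrated pieces, in a different sense, were introduced by Austin \cite{Au}.

\begin{lemma}
Every partition $\cP$ of $\Omega$ has a refinement $\cP'$ with $\Ent(\cP')\le2\Ent(\cP)+2$ such that
$$
\E\big(e^{\la f-f_E,u\ra}\,\big|\,E\big)\le e^{C\|u\|_2^2}\qquad(E\in\cP',\ u\in\R^\Gr).
$$
\label{l:subg}
\end{lemma}

{\bf Proof.}
Given a non--empty $R\subset\Omega$, choose a non--empty $E\subset R$ that maximizes $\|f_E\|_2^2+4\log\P(E)$. Comparing $E$ with $R$ and using (\ref{f:level1}), we see that $\P(E)\ge\P(R)^2$.

Let $E'\subset E$ have conditional probability $p\in(0,1)$, and put $v=f_{E'}-f_E$. Then $f_{E\setminus E'}-f_E=-pv/(1-p)$. Comparing $E$ with $E'$ and with $E\setminus E'$ gives
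$$
\|v\|_2^2+2\la v,f_E\ra\le4\log\frac1p\,,\qquad
-\frac{2p}{1-p}\la v,f_E\ra\le4\log\frac1{1-p}\le\frac{4p}{1-p}\,.
$$
Hence $\|v\|_2^2\le4\log(e/p)$. Apply this to the part of $E$ where $\la f-f_E,u\ra\ge t$, with $\|u\|_2=1$ and $t>0$. We find that its conditional probability is at most $e^{1-t^2/4}$. The same holds for $-u$, and for a centred random variable these tail bounds imply the required bound for the exponential moment.

Now take a cell $P\in\cP$, remove from it such a set $E$, and continue with the remainder $R$ until nothing is left. Summing over the pieces, we get
$$
\sum\P(E)\log\frac1{\P(E)}\le2\sum\P(E)\log\frac1{\P(R)}\le2\int_0^{\P(P)}\log\frac1t\,dt=2\P(P)\log\frac e{\P(P)}\,.
$$
Summation over $P$ finishes the proof.
$\hfill\Box$

\bigskip
\section{A model case}
\label{sec:model}
\bigskip

We prove (\ref{f:main}) in a local form, which will be used again in section \ref{sec:abelian}.

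\begin{proposition}
Let $V,W\subset\Gr$ and $1\le m\le n$, where $m\le|V|$ and $n\le|W|$. Then
$$
\E\max|\sigma_A(X,Y)|\ll\sqrt{\frac{\log(2|W|)}m}+\sqrt{\frac{\log(2n)\log(2|V|/m)}n}\,,
$$
where the maximum is over $X\subset V$ and $Y\subset W$ with $|X|=m$, $|Y|=n$.
\label{p:local}
\end{proposition}

In this section we set up the proof and complete it for $m=n$, $V=W$.

For one fixed pair we have $\E|\sigma_A|\le n^{-1/2}$, and the law of $f$ is symmetric. Hence $\E\max|\sigma_A|\le n^{-1/2}+2\E\max\sigma_A$. It is thus enough to bound $\E\la f,\mu*\nu\ra$, where $\mu=\mu_{X(f)}$ and $\nu=\mu_{Y(f)}$ correspond to a maximizing pair.

Put $L_V=\log(2|V|/m)$. Let $J$ be the least power of two exceeding $C_0\log(2n)$, where $C_0$ is a large constant, and apply Lemma \ref{l:net} with $q=J$. We identify partitions with the algebras they generate. Let $\cF_0$ be trivial. For $1\le j<J$ obtain $\cF_j$ by applying Lemma \ref{l:subg} to the common refinement of $\cF_{j-1}$ and $\cP_j$. Let $\cF_J$ be the partition into points. Denote by $f_j,\mu_j,\nu_j$ the conditional expectations of $f,\mu,\nu$ with respect to $\cF_j$, and write $\Delta f_j=f_j-f_{j-1}$, and similarly for $\mu$ and $\nu$.

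We need three properties of this filtration. First, the numbers $H_j=\Ent(\cF_j)$ satisfy $H_j\le2H_{j-1}+2\Ent(\cP_j)+2$ for $1\le j<J$. Multiplying by $4^{-j}$ and summing, and also using (\ref{f:level1}), we obtain
\begin{equation}\label{f:P1}
\sum_{j<J}4^{-j}H_j\ll L_V\,,\qquad \E\|\Delta f_j\|_2^2\le\E\|f_j\|_2^2\le2H_j\,.
\end{equation}
Secondly, everywhere on $\Omega$,
\begin{equation}\label{f:P2}
\|\mu-\mu_j\|_{(J)}\ll2^{-j}\sqrt J\qquad(0\le j<J),\qquad \mu_{J-1}=\mu\,.
\end{equation}
The last equality holds because distinct values of $\mu$ are at distance at least $1/m$ and $C_0$ is large. Thirdly, if $S\le T$ are stopping times and $u$ is $\cF_S$--measurable, then Lemma \ref{l:subg} and Jensen's inequality give
\begin{equation}\label{f:P3}
\E\big(e^{\la f_T-f_S,u\ra}\,\big|\,\cF_S\big)\le e^{C\|u\|_2^2}.
\end{equation}

We have
$$
\mu*\nu=\mu_0*\nu_0+\sum_{j=1}^J\big(\Delta\mu_j*\Delta\nu_j+\Delta\mu_j*\nu_{j-1}+\mu_{j-1}*\Delta\nu_j\big).
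$$
By the orthogonality of martingale differences, $\E\la f,\mu*\nu\ra=\Sigma_1+\Sigma_2+\Sigma_3$, where
$$
\Sigma_1=\sum_{j=1}^{J-1}\E\la f_j,\Delta\mu_j*\Delta\nu_j\ra,\quad
\Sigma_2=\sum_{j=1}^J\E\la\Delta f_j,\mu*\nu_{j-1}\ra,\quad
\Sigma_3=\sum_{j=1}^J\E\la\Delta f_j,\mu_{j-1}*\nu\ra.
$$

Since $\sum_j\E\|\Delta\nu_j\|_2^2\le\E\|\nu\|_2^2=1/n$, it follows from (\ref{f:Holder}), (\ref{f:P1}), (\ref{f:P2}) and the Cauchy--Schwarz inequality that
\begin{equation}\label{f:S1}
\Sigma_1\ll\sqrt J\sum_{j=1}^{J-1}2^{-j}\sqrt{H_j}\,\big(\E\|\Delta\nu_j\|_2^2+2^{-8J}\big)^{1/2}\ll\sqrt{JL_V/n}\,.
\end{equation}

Further, $\Sigma_2=\E\sum_{x\in V}\mu(x)M_x$ with $M_x=\sum_j\la\Delta f_j,\delta_x*\nu_{j-1}\ra$. As $\|\nu_{j-1}\|_2^2\le1/n$, repeated use of (\ref{f:P3}) gives $\E e^{tM_x}\le e^{Ct^2J/n}$. By Jensen's inequality,
$$
e^{t\Sigma_2}\le\sum_{x\in V}\E\,\mu(x)e^{tM_x}\le\frac{|V|}m\,e^{Ct^2J/n}.
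$$
Choosing $t=\sqrt{nL_V/J}$, we get
\begin{equation}\label{f:S2}
\Sigma_2\ll\sqrt{JL_V/n}\,.
\end{equation}
The same argument shows that $\Sigma_3\ll\sqrt{J\log(2|W|/n)/m}$. This proves Proposition \ref{p:local} for $m=n$, $V=W$, which already answers the question from \cite{M}.

\bigskip
\section{The proof of the main result}
\label{sec:main}
\bigskip

We keep the notation of section \ref{sec:model}. In view of (\ref{f:S1}) and (\ref{f:S2}), Proposition \ref{p:local} will follow from the estimate
\begin{equation}\label{f:S3}
\Sigma_3\ll\sqrt{\log(2|W|)/m}+\sqrt{JL_V/n}\,.
\end{equation}

We split $\mu_{j-1}$ dyadically, as in the Rademacher--Menshov theorem. Below $\ell$ runs over $1,2,4,\dots,J$. For $1\le j\le J$ put $j(\ell)=\ell\lfloor(j-1)/\ell\rfloor$ and
$$
u_j^\ell=\mu_{j(\ell)}-\mu_{j(2\ell)}\quad(\ell<J),\qquad u_j^J=\mu_0\,.
$$
Then $\mu_{j-1}=\sum_\ell u_j^\ell$, and so
\begin{equation}\label{f:S3sum}
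\Sigma_3=\E\sum_{y\in W}\nu(y)\sum_\ell\sum_{j=1}^J\la\Delta f_j,u_j^\ell*\delta_y\ra\,.
\end{equation}
For $\ell<J$ let $\theta_\ell=2^{-6\ell}/(Jn)$, and let $T_\ell=T_\ell(y)$ be the first $j\ge0$ with $\nu_j(y)\ge\theta_\ell$, or $J$ if there is none. Put $T_J=0$. These are stopping times, and $T_{2\ell}\le T_\ell$. Finally, let $\kappa_\ell=\log(2^{6\ell}J)$ for $\ell<J$, and $\kappa_J=\log(J|W|)$. Since $J\ll\log(2|W|)$, we have
\begin{equation}\label{f:kappa}
\sum_\ell\sqrt{\kappa_\ell}\ll\sqrt J+(\log J)^{3/2}+\sqrt{\log|W|}\ll\sqrt{\log(2|W|)}\,.
\end{equation}

We claim that for any random variables $Z_y$ with $\E(e^{Z_y}\,|\,\cF_{T_\ell(y)})\le1$ one has
\begin{equation}\label{f:change}
\E\sum_{y\in W}\nu(y)Z_y\le\log\sum_{y\in W}\E\,\nu(y)e^{Z_y}\le\kappa_\ell\,.
\end{equation}
The first inequality is Jensen's, and the second is clear for $\ell=J$. Let $\ell<J$. If $\nu(y)>0$, then $\nu_J(y)=1/n\ge\theta_\ell$, and hence $\nu_{T_\ell}(y)\ge\theta_\ell$. Thus $\nu(y)\le\nu_{T_\ell}(y)/(n\theta_\ell)$ in all cases. Since $\sum_y\E\nu_{T_\ell(y)}(y)=1$, the claim follows.

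Now divide the terms of (\ref{f:S3sum}) into three groups.

\medskip
{\it Terms with $j<T_\ell(y)$.} Here $j<J$. For fixed $j$ and $\ell$, conditioning on $\cF_j$ shows that these terms contribute $\E\la\Delta f_j,u_j^\ell*b\ra$, where $b(y)=\nu_j(y)1_{\{j<T_\ell(y)\}}$. We have $\|b\|_1\le1$ and $\|b\|_2\le\sqrt{\theta_\ell}$, and also $\sqrt{\theta_\ell}\ge2^{-4J}$. By (\ref{f:P2}), $\|u_j^\ell\|_{(J)}\ll2^{2\ell-j}\sqrt J$. So (\ref{f:Holder}) and (\ref{f:P1}) bound the whole group by a constant times
$$
\sum_{\ell<J}\sum_{j<J}\sqrt{H_j}\,2^{2\ell-j}\sqrt{J\theta_\ell}
=\frac1{\sqrt n}\sum_{\ell<J}2^{-\ell}\sum_{j<J}2^{-j}\sqrt{H_j}\ll\sqrt{JL_V/n}\,.
$$

\medskip
{\it Terms with $j>T_\ell(y)$.} Fix $\ell$ and let $k$ run over $0,\ell,\dots,J-\ell$. For $k<j\le k+\ell$ the function $u_j^\ell$ equals $u_{k+1}^\ell$ and is $\cF_k$--measurable. Hence the sum over $j>T_\ell$ is
$$
R_y=\sum_k\la f_{\max\{k+\ell,T_\ell\}}-f_{\max\{k,T_\ell\}},\,u_{k+1}^\ell*\delta_y\ra\,.
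$$
Put $Q=\sum_k\|u_{k+1}^\ell\|_2^2$. For $\ell<J$ each $u_{k+1}^\ell$ is $0$ or $\mu_k-\mu_{k-\ell}$, so $\E Q\le1/m$ by orthogonality. This bound also holds for $\ell=J$. By (\ref{f:P3}) we may apply (\ref{f:change}) to $Z_y=tR_y-Ct^2Q$. With $t=\sqrt{m\kappa_\ell}$ this gives
$$
\E\sum_y\nu(y)R_y\le\kappa_\ell/t+Ct/m\ll\sqrt{\kappa_\ell/m}\,.
$$

\medskip
{\it Terms with $j=T_\ell(y)$.} Put
$$
U_{\ell,y}=\max_{0\le a,b<j\le J}1_{\{j>T_\ell(y)\}}\la\Delta f_j,(\mu_a-\mu_b)*\delta_y\ra\ge0\,.
$$
For given $y$ and $j\ge1$, the values of $\ell$ with $T_\ell=j$, if there are any, are consecutive powers of two $\ell',\dots,\ell''<J$. The corresponding $u_j^\ell$ add up to $\mu_{j(\ell')}-\mu_{j(2\ell'')}$, and $T_{2\ell''}<j$. So the sum of these terms is at most $U_{2\ell'',y}$. Different $j$ give different $\ell''$, and therefore the group contributes at most $\sum_\ell\E\sum_y\nu(y)U_{\ell,y}$. Since $\|\mu_a-\mu_b\|_2^2\le4/m$, property (\ref{f:P3}) gives
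$$
\E\big(e^{tU_{\ell,y}}\,\big|\,\cF_{T_\ell(y)}\big)\le J^3e^{4Ct^2/m}.
$$
As $\log J\le\kappa_\ell$, inequality (\ref{f:change}) with $t=\sqrt{m\kappa_\ell}$ yields $\E\sum_y\nu(y)U_{\ell,y}\ll\sqrt{\kappa_\ell/m}$.

\medskip
Summing the last two groups over $\ell$ by means of (\ref{f:kappa}), we obtain (\ref{f:S3}). Proposition \ref{p:local} is proved.
$\hfill\Box$

\bigskip

{\bf Proof of Theorem \ref{t:main} and of the upper bounds in Theorem \ref{t:quant}.}
Estimate (\ref{f:main}) is Proposition \ref{p:local} with $V=W=\Gr$. By (\ref{f:conc}), for a suitable $C$ the event $D(m,n)>\E D(m,n)+C\sqrt{L/n}$ has probability $O(N^{-3})$, and there are at most $N^2$ pairs $m,n$. In Theorem \ref{t:main} we may assume that $w\le L$. Then $\Phi(m,n)\ll w^{-1/2}$ for $m=\lceil wL\rceil$ and $n=\lceil wL\log L\rceil$.
$\hfill\Box$

\bigskip
\section{On popular sums}
\label{sec:popular}
\bigskip

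In this section and the next, groups are abelian and written additively. A pair $(x,y)\in X\times Y$, and also its sum, is called {\it $\rho$--popular} if $(X*Y)(x+y)\ge\rho$. We show that if many pairs are popular, then a positive proportion of $X$ lies in a small set taken from a short list.

The first lemma is a variant of the dimension estimate of Shkredov and Yekhanin \cite{SY}, with control of the length of the representations.

\begin{lemma}
Let $1\le|X|,|Y|\le n$ and $\rho\ge1$. There is a set $\Lambda$ of size $O(\rho^{-1}n\log 2n)$ such that every $\rho$--popular sum is a sum of $O(\log 2n)$ elements of $\Lambda\cup(-\Lambda)$.
\label{l:words}
\end{lemma}

{\bf Proof.}
Let $v=|X|+|Y|$ and $t=\lceil3\log_2v\rceil$. Take a maximal sequence $\lambda_1,\dots,\lambda_d$ of popular sums in which no term is a signed sum of at most $2t$ earlier terms. It suffices to prove that $d\rho/n\le t+1$.

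The pairs with sum $\lambda_i$ form a matching $M_i$ on the disjoint union of $X$ and $Y$. Call a walk increasing if the indices of its edges strictly increase. An increasing walk of length at most $t$ is determined by its first and last vertices. Indeed, take two different such walks with the same ends and delete their common final edges. The largest remaining index occurs in only one of them. The alternating sums of the $\lambda_i$ along the two walks agree, which contradicts the choice of the sequence.

Start at a uniformly random vertex. For $i=1,\dots,d$, if the current vertex lies on an edge of $M_i$, toss a fair coin to decide whether to cross it. The position remains uniform, so the number $R$ of tosses satisfies $\E R=\sum_i2|M_i|/v\ge d\rho/n$. Each possible history up to the $t$th toss has probability $2^{-t}/v$ and is determined by the walk traversed. Hence $\P(R\ge t)\le v2^{-t}\le v^{-2}$. Since $R\le d\le v^2$, we get $\E R\le t+1$.
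$\hfill\Box$

\bigskip

The second lemma is a form of Freiman's dimension lemma (see \cite{TV}) for sums along a dense graph. The linear dependence on $K$ is essential for us. The sampling in the proof is in the spirit of Croot and Sisask \cite{CS}.

\begin{lemma}
Let $X,Y$ be subsets of an abelian group with $|X|\le m$, $|Y|\le n$, where $m\le n$. Let $0<\delta\le1\le K$. Suppose that $\Gamma\subset X\times Y$ consists of at least $\delta mn$ pairs, with at most $Km$ distinct sums. Then there is $X'\subset X$ with $|X'|\gg_\delta m$ such that the group generated by $X'$ has a subgroup of index $O_\delta(m)$ with $O_\delta(K)$ generators.
\label{l:Freiman}
\end{lemma}

{\bf Proof.}
Put $B=32\delta^{-2}$, $\kappa=1/(12B)$, $\gamma=\kappa/100$ and $T=B/\gamma$. Some element of $X$ has degree at least $\delta n$, so $n\le Km/\delta$. Repeatedly delete elements of $X$ of degree less than $\delta n/4$ and elements of $Y$ of degree less than $\delta m/4$. At least $\delta mn/2$ edges remain. Let $(x,y)$ be a uniformly random remaining edge, and $z=x+y$. Then
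\begin{equation}\label{f:dens}
\P(x=a,\,y=b)\le\frac B2\,\P(x=a)\P(y=b),\qquad\P(x=a)\le\frac2{\delta m}\,.
\end{equation}

Take independent copies $a_1,\dots,a_s$ of $x$, and let $\P'$ be the average of the measures $\P(\cdot\,|\,x=a_i)$. Each of $x,y,z$ takes at most $Km/\delta$ values, and given $x$, each of $y,z$ is uniform on at least $\delta m/4$ points. A variance computation and the Cauchy--Schwarz inequality show that the laws of $y$ under $\P$ and $\P'$ are at expected $\ell_1$--distance at most $2\delta^{-1}\sqrt{K/s}$. The same is true of $z$. Under $\P'$ we have $z-y\in\{a_1,\dots,a_s\}$. Repeat this with the roles of $x$ and $y$ exchanged, and take $s=O_\delta(K)$ large enough. For some choice of the samples, they generate a subgroup $U_0$ such that the images $\bar x,\bar y,\bar z$ modulo $U_0$ have laws within $\ell_1$--distance $\gamma$ of each other.

Let $\phi$ and $\psi$ be the laws of $\bar x$ and $\bar y$. The event $\mathcal E_0=\{\psi(\bar y)\le2\phi(\bar y)\}$ has probability at least $1-2\gamma$, and by (\ref{f:dens})
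\begin{equation}\label{f:dens2}
\P(\mathcal E_0,\ \bar x=a,\ \bar y=b)\le B\phi(a)\phi(b)\,.
\end{equation}
It follows that
$$
\P\big(\mathcal E_0,\ \phi(\bar z)>T\phi(\bar x)\big)\le\frac BT\sum_{a,b}\phi(a+b)\phi(b)=\gamma\,,
$$
and likewise with $\bar y$ in place of $\bar x$. So $\phi(\bar z)\le T\min\{\phi(\bar x),\phi(\bar y)\}$ on an event $\mathcal E\subset\mathcal E_0$ of probability at least $1-4\gamma$.

Choose $\theta>0$ with $\P(\phi(\bar x)>\theta)\le\kappa\le\P(\phi(\bar x)\ge\theta)$. If $\mathcal E$ holds and $\phi(\bar z)>T\theta$, then both $\phi(\bar x)$ and $\phi(\bar y)$ exceed $\theta$. Hence $\P(\phi(\bar z)>T\theta)\le B\kappa^2+4\gamma$ by (\ref{f:dens2}). Therefore each of $\phi(\bar x),\phi(\bar y),\phi(\bar z)$ exceeds $T\theta$ with probability at most $B\kappa^2+5\gamma$. On the other hand, $\P(\mathcal E,\ \phi(\bar z)\ge\theta)\ge\kappa-5\gamma$. Thus, with probability at least
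$$
\kappa-5\gamma-3(B\kappa^2+5\gamma)\ge\kappa/2\,,
$$
the event $\mathcal E$ holds and $\bar x,\bar y,\bar z$ all belong to $E=\{a:\theta/T\le\phi(a)\le T\theta\}$.

In particular $\kappa/(2T\theta)\le|E|\le T/\theta$, and clearly $|E|\le m$. By (\ref{f:dens2}), at least $\kappa/(2BT^2\theta^2)\gg_\delta|E|^2$ pairs from $E^2$ have their sum in $E$. Let $E'$ be given by Theorem \ref{t:GR}, and let $X'$ be its preimage in $X$. Then $\P(x\in X')\ge|E'|\theta/T\gg_\delta1$, so $|X'|\gg_\delta m$ by (\ref{f:dens}). The set $X'$ lies in a group in which $U_0$ and $O_\delta(1)$ further elements generate a subgroup $U_1$ of index $O_\delta(m)$. The intersection of $U_1$ with the group generated by $X'$ needs no more generators than $U_1$, and so it is the required subgroup.
$\hfill\Box$

\bigskip

To combine the two lemmas we count systems of short linear relations, as in Green's enumeration of Freiman isomorphism classes \cite{G}.

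\begin{proposition}
Let $\Gr$ have rank $r$ and large order $N$. Let $1\le\rho\le m\le n\le L^2$ and $0<\delta\le1$. There is a family $\mathcal V_\rho$ of subsets of $\Gr$, each of size at most $\exp(O(\log^2L))$, with
$$
\log|\mathcal V_\rho|\ll_\delta nL/\rho+r\log L
$$
and with the following property. If $|X|\le m$, $|Y|\le n$ and at least $\delta mn$ pairs of $X\times Y$ are $\rho$--popular, then $|X\cap V|\ge c_\delta m$ for some $V\in\mathcal V_\rho$. Here $c_\delta>0$ depends only on $\delta$.
\label{p:cont}
\end{proposition}

{\bf Proof.}
Put $K=n/\rho$, $d=\lceil CK\log L\rceil$ and $k=\lceil C\log L\rceil$ with $C$ large. Let $\mathcal B_k$ be the set of vectors in $\Z^d$ of $\ell_1$--norm at most $k$. Then $|\mathcal B_{4k}|\le(2d+1)^{4k}\le\exp(O(\log^2L))$.

Call a subgroup of $\Z^d$ short if it is generated by vectors from $\mathcal B_{4k}$. By Hadamard's inequality, a maximal linearly independent set of these generators spans a subgroup of index at most $(4k)^d$ in it. Each further generator that enlarges the span at least halves the index. Hence $O(d\log k)$ of the generators suffice, and there are at most $\exp(O(K\log^4L))$ short subgroups.

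Let $\mathcal V_\rho$ consist of the sets $\chi(R'\cap\mathcal B_k)$, where $R\subset R'$ are short, $R'/R$ has a subgroup of index at most $C_\delta m$ with at most $C_\delta K$ generators, and $\chi:R'\to\Gr$ is a homomorphism vanishing on $R$. Since $\Gr$ is a product of $r$ cyclic groups, an abelian group of order $h$ has at most $h^r$ homomorphisms to $\Gr$. So for given $R,R'$ there are at most $N^{C_\delta K}(C_\delta m)^r$ choices of $\chi$, and $\mathcal V_\rho$ has the stated size.

Now let $X,Y$ be as in the statement, and let $\Gamma$ be the graph of popular pairs. Its edges have at most $mn/\rho=Km$ distinct sums. By the Cauchy--Schwarz inequality, $\Gamma$ contains at least $|\Gamma|^4/(mn)^2$ labelled $4$--cycles, degenerate ones included. Hence there is an edge $(x_0,y_0)$ such that at least $\delta^3mn$ edges join the neighbourhood $X_0$ of $y_0$ to the neighbourhood $Y_0$ of $x_0$. Take $\Lambda$ from Lemma \ref{l:words} and a homomorphism $\chi:\Z^d\to\Gr$ that maps the standard basis onto $\Lambda\cup\{x_0,y_0\}$. Every element of $X_0\cup Y_0$ has a preimage in $\mathcal B_k$, and we fix one for each.

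Let $R$ be generated by $\mathcal B_{4k}\cap\ker\chi$. Two pairs from $X_0\times Y_0$ with the same sum in $\Gr$ lift to pairs with the same sum in $\Z^d/R$. Thus Lemma \ref{l:Freiman} applies to the lifts in $\Z^d/R$, with $\delta^3$ in place of $\delta$. It gives a set $X'\subset X_0$ with $|X'|\gg_\delta m$. If $R'$ is generated by $R$ and the lifts of the elements of $X'$, then $X'\subset\chi(R'\cap\mathcal B_k)\in\mathcal V_\rho$.
$\hfill\Box$

\bigskip
\section{The abelian case}
\label{sec:abelian}
\bigskip

Here we prove that the conditions of Theorem \ref{t:rank} are sufficient. As in \cite{KS}, we split off structured parts scale by scale, and we balance the number of choices for them against the additive energy of what is left.

Put $\tau=L+r\log L$, and fix $\delta\in(0,1)$ and $w\ge1$. Let $m=\lceil wL\rceil$ and $n=\lceil w\tau\rceil$. As $r\le\log_2N$, for large $N$ we have $m\le n\le L^2$ and $nL\le2m\tau$. Since $D$ is monotone, it is enough to show that with probability $1-o(1)$
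\begin{equation}\label{f:goal}
D(m,n)\le3\sqrt\delta+O_\delta(w^{-1/2})+o(1)\,.
\end{equation}

Let $|X|=m$ and $|Y|=n$. In this section $J=\lceil\log_2m\rceil$ and $\rho_j=2^{-j}m$. We construct increasing sequences of sets $V_j,W_j$, starting from $V_0=W_0=\emptyset$. At a stage $1\le j<J$ we begin with $V_j=V_{j-1}$, $W_j=W_{j-1}$ and make the following moves for as long as one of them is possible.
\begin{itemize}
\item[(a)] Add to $V_j$ a set $z-W_{j-1}$ that contains at least $\rho_j$ elements of $X\setminus V_j$.
\item[(b)] Add to $W_j$ a set $z-V_{j-1}$ that contains at least $\rho_j$ elements of $Y\setminus W_j$.
\item[(c)] Add to $V_j$ a member of $\mathcal V_{\rho_j}$ that contains at least $c_\delta m$ elements of $X\setminus V_j$.
\end{itemize}
At stage $J$ we add the remaining elements of $X$ to $V_{J-1}$ and those of $Y$ to $W_{J-1}$, one per move, and obtain $V_J,W_J$. There are $O(\log L)$ stages with at most $2n$ moves each, so all $V_j,W_j$ have size at most $\exp(O(\log^2L))$.

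Give a move (c) at stage $j$ the cost $C_\delta2^j\tau\ge\max\{L,\log|\mathcal V_{\rho_j}|\}$, and give every other move the cost $L$. Let $t_j$ be $L$ plus the cost of the first $j$ stages. There are at most $1/c_\delta$ moves (c) in total, and any other move at stage $j$ covers at least $\rho_j$ new elements of $X$ or $Y$. Since $\sum_{i\ge j}\rho_i\le2\rho_j$, we obtain
\begin{equation}\label{f:cost}
\sum_{j=1}^J\rho_jt_j\ll_\delta(m+n)L+m\tau\ll m\tau\,.
\end{equation}
As $X$, $Y$ and $j$ vary, at most $e^{2t}$ pairs $(V_j,W_j)$ arise with $t_j\le t$. Indeed, there are at most $t/L$ moves, so their stages and types can be listed in at most $(5J+1)^{t/L}\le e^t$ ways, and after that the moves can be chosen in at most $e^t$ ways.

For such a pair $(V,W)$ let $\mathcal K(V,W)$ be the convex set of all $g\in[-1,1]^\Gr$ with
$$
|\la g,X'*Y'\ra|\le mnL^{-1/3}\qquad(X'\subset V,\ Y'\subset W,\ |X'|\le m,\ |Y'|\le n).
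$$
We claim that $\P(f\in\mathcal K(V,W))\ge1/2$. Adjoin to $V$ a set $Z$ of $m$ new points. The function $X'+(1-|X'|/m)Z$ is an average of indicators of $m$--subsets of $V\cup Z$. Treating $W$ in the same way, we reduce to sets of sizes exactly $m$ and $n$, at the price of a factor $4$. By Proposition \ref{p:local}, the expected maximum of $|\la f,X'*Y'\ra|$ is then $O(mn\sqrt{\log^3L/L})$, and the claim follows from Markov's inequality.

Apply Theorem \ref{t:Tal} and sum over the integers $t\ge L$. Outside an event of probability at most $\sum_{t\ge L}2e^{2t}e^{-49t/16}=o(1)$, for all $X,Y$ and $j$ we can write
\begin{equation}\label{f:gh}
f=g+h,\qquad g\in\mathcal K(V_j,W_j),\quad\|h\|_2\le7\sqrt{t_j+1},\quad\|h\|_\infty\le2\,.
\end{equation}

Put $X_j=X\cap(V_j\setminus V_{j-1})$ and $Y_j=Y\cap(W_j\setminus W_{j-1})$, where sets with non--positive index are empty. Then $X\times Y$ is the disjoint union, over $1\le j\le J$, of the rectangles
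$$
X_j\times(Y\cap W_{j-2}),\quad(X\cap V_{j-2})\times Y_j,\quad X_j\times Y_{j-1},\quad X_{j-1}\times Y_j,\quad X_j\times Y_j\,.
$$
For one such rectangle $X'\times Y'$ write $X'*Y'=F_1+F_2$, where $F_2$ is the restriction of $X'*Y'$ to the set on which it exceeds $4\rho_j$. If $j\le2$, then $4\rho_j\ge m$ and $F_2=0$. Let $j\ge3$. For the first two rectangles $F_2=0$, because moves (a) and (b) were impossible at the end of stage $j-1$. The other three lie in $(X\setminus V_{j-2})\times(Y\setminus W_{j-2})$, and move (c) was impossible at the end of stage $j-2$. As $\rho_{j-2}=4\rho_j$, Proposition \ref{p:cont} shows that for them
$$
\|F_2\|_1\le\min\{\delta mn,|X'||Y'|\}\le\sqrt{\delta mn|X'||Y'|}\,.
$$
By the Cauchy--Schwarz inequality, the sum of $\|F_2\|_1$ over all rectangles is at most $3\sqrt\delta\,mn$.

Finally, $\|F_1\|_2^2\le4\rho_j|X'||Y'|$, so (\ref{f:gh}) gives
$$
|\la f,X'*Y'\ra|\le mnL^{-1/3}+O\Big(\sqrt{\rho_jt_j|X'||Y'|}\Big)+2\|F_2\|_1\,.
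$$
Summing over the $5J$ rectangles and using (\ref{f:cost}) with the Cauchy--Schwarz inequality, we get
$$
|\la f,X*Y\ra|\le5JmnL^{-1/3}+O_\delta\big(\sqrt{m\tau\cdot mn}\,\big)+6\sqrt\delta\,mn\,.
$$
Division by $2mn$ yields (\ref{f:goal}).
$\hfill\Box$

\bigskip
\section{Appendix}
\label{sec:appendix}
\bigskip

It remains to prove the lower bounds in Theorems \ref{t:quant} and \ref{t:rank}. The use of subspaces for this purpose goes back to \cite{G,M}.

\begin{lemma}
Let $0<c<1$ and $m\le n\le N^{1-c}$. In any group of order $N$ we have $\E D(m,n)\gg_c\min\{1,\sqrt{L/m}\}$.
\label{l:lower}
\end{lemma}

{\bf Proof.}
We may assume that $N$ is large in terms of $c$. Fix a set $X$ of size $m$, and let $\theta=c_1\min\{1,\sqrt{L/m}\}$ with $c_1=c_1(c)$ small. For each $y$, the quantity $\la f,\mu_X*\delta_y\ra$ is the mean of $m$ independent signs. By the standard lower bound for binomial tails, it is at least $\theta$ with probability at least $2N^{-c/2}$. Hence, with probability at least $N^{-c/2}$, this happens for at least $n'=\lceil N^{1-c/2}\rceil$ elements $y$, and then $D(m,n')\ge\theta/2$. Now (\ref{f:conc}) gives
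$$
\E D(m,n)\ge\E D(m,n')\ge\theta/2-O\big(\sqrt{L/n'}\,\big)\ge\theta/4\,,
$$
because $n'\ge mN^{c/2}$.
$\hfill\Box$

\bigskip

{\bf Proof of the lower bound in Theorem \ref{t:quant}.}
Let $\Gr=\F_2^d$, $n\le N/2$ and $n\le2^k<2n$. There are at least $2^{(k+1)(d-k)}$ affine subspaces $H+y$ of dimension $k$. The functions $\mu_H*\mu_{H+y}=\mu_{H+y}$ are bounded by $2^{-k}$, and their mutual distances are at least $2^{-k/2}$. By Theorem \ref{t:Sud},
$$
\E D(m,n)\ge\E D(n,n)\gg\min\Big\{1,\sqrt{\log(2n)\log(2N/n)/n}\Big\}.
$$
For $m=n$ this is the required bound, since $L\ll\log(2n)\log(2N/n)$. For $n\le N^{1-c}$ we may assume that $N$ is large. Then $\log(2N/n)\gg_c\log(2N/m)$, and Lemma \ref{l:lower} supplies the other term of $\Phi(m,n)$.
$\hfill\Box$

\bigskip

{\bf Proof of the necessity in Theorem \ref{t:rank}.}
Suppose that $D(m,n)\to0$ in probability. As $D\le1/2$, we have $\E D(m,n)\to0$. By Lemma \ref{l:lower}, $m/L\to\infty$, and hence $n/L\to\infty$. If the second condition fails, then $n=O(r\log L)$ along a subsequence, and there $r\log L/L\to\infty$.

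The group $\Gr$ contains $\F_p^r$ for some prime $p$, and $\log p\le L/r=o(\log L)$. Define $k$ by $p^k\le n<p^{k+1}$. Then $k\log p\gg\log L$ and $k\ll\log L=o(r)$. Write $\F_p^r=\F_p^{r-1}\times\F_p$, and let $P=\{0,1,\dots,u-1\}\subset\F_p$ with $u=\lceil n/p^k\rceil\le p$. For a $k$--dimensional subspace $H\subset\F_p^{r-1}$ put $X_H=H\times P$, so that $n\le|X_H|\le2n$. The functions $\mu_{X_H}*\mu_{X_H}=\mu_H\otimes(\mu_P*\mu_P)$ are bounded by $1/n$, and their squared mutual distances are at least $p^{-k}/(2u)\ge1/(4n)$. Their number is at least $p^{k(r-1-k)}\ge\exp(cr\log L)$. Theorem \ref{t:Sud} gives
$$
\E D(m,n)\ge\E D(n,n)\gg\min\big\{1,\sqrt{r\log L/n}\big\}.
$$
The right side stays away from zero, which is a contradiction.
$\hfill\Box$

\end{document}
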